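\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bX}{\mathbb{X}}

\begin{document}

\title{A short proof of the graph discretized approximation\\
of semigroups for diffusion with drift and killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishiwata and Kawabi showed that random walks on partitions of a complete Riemannian manifold approximate the semigroup of a Schr\"odinger operator with drift in the uniform norm. We prove this under their hypotheses by one Taylor expansion and one telescoping sum, without any approximation theorem for semigroups. On closed manifolds, the same argument improves their error bound $\rho^{\alpha\wedge1}$ to $\rho^{\alpha\wedge2}$. Their theorem also has an $L^p$-part, which is false as stated: we give a counterexample on the real line. Our proof yields this part under a stability condition which is necessary for convergence locally uniformly in time. We verify the condition on a class of manifolds containing all closed ones.
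\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n$, with distance $d$, volume measure $\fm$ and Laplacian $\Delta=\mathrm{div}\,\nabla$. Given a smooth vector field $b$ and a smooth function $V\geq0$, put
\[
\cA f=-\Delta f-bf+Vf,\qquad f\in C_c^\infty(M).
\]
By the maximum principle and the Lumer--Phillips theorem (see \cite[Chapter 1]{Paz83}), the closure of $-\cA$ generates a contraction $C_0$-semigroup $\{\ee^{-t\cA}\}_{t\geq0}$ on $C_0(M)$ as soon as the following holds.
\begin{description}
\item[(A):] For some $\lambda>0$, the operator $\lambda+\cA$ maps $C_c^\infty(M)$ onto a dense subspace of $C_0(M)$.
\end{description}
For $1<p<\infty$, the closure generates a $C_0$-semigroup on $L^p(\fm)$ under the next two conditions.
\begin{description}
\item[(A1)$_p$:] For some $\lambda\geq0$, the operator $-\lambda-\cA$ on $C_c^\infty(M)$ is $L^p$-dissipative.
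\item[(A2)$_p$:] For some $\lambda'>\lambda$, the operator $\lambda'+\cA$ maps $C_c^\infty(M)$ onto a dense subspace of $L^p(\fm)$.
\end{description}

Ishiwata and Kawabi \cite{IK24} associated with $\cA$ a random walk on the cells of a partition of $M$. In each step, the walk may be killed; if it survives, it follows the flow of $b$ and then jumps a distance of order $\rho$. Their main theorem \cite[Theorem 2.1]{IK24} asserts that the rescaled transition semigroups converge to $\ee^{-t\cA}$ when the mesh is $o(\rho^2)$, in $C_0(M)$ under {\bf (A)} and in $L^p(\fm)$ under {\bf (A1)$_p$} and {\bf (A2)$_p$}. Their proof, the only one known to us, first shows that the discrete Banach spaces approximate the continuous ones. It then estimates the generators through the curvature expansion of the volume element, and applies the theorem of Trotter and Kurtz \cite{Tro58,Kur69}. The error bound on closed manifolds needs a further theorem, due to Namba \cite{Nam22}.

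In the present paper, we replace all of this by two short lemmas, based on the following observations.
\begin{itemize}
\item We expand the product of $f-f(y)$ with the volume density at $y$ as a single function. Curvature then never enters, and the remainder gains a power of $\rho$.
\item The orbit $\ee^{-t\cA}f$ need not stay in $C_c^\infty(M)$, but it is close to a polygon with vertices in $C_c^\infty(M)$ which almost solves the equation. Along such a polygon the one-step errors are uniformly small, and we simply add them up.
\end{itemize}
This proves the $C_0$-part of the theorem in full (Theorem \ref{main-C0}), together with a better error bound (Theorem \ref{main-rate}).

We do not prove the $L^p$-part exactly as stated in \cite{IK24}, because that statement is false (Proposition \ref{counter}). Trotter's theorem requires a uniform bound on the powers of the transition operators. In $L^p$ this bound is not checked in \cite{IK24}, and it does not follow from the hypotheses. We show instead that $L^p$-convergence holds locally uniformly in time if and only if the bound holds (Theorem \ref{main-Lp}). We also prove the bound for bounded drifts on non-collapsed manifolds with Ricci curvature bounded below (Proposition \ref{stable}). All our references to \cite{IK24} are to its arXiv version.

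Let us turn to earlier work. The discretization in \cite{IK24} builds on Burago--Ivanov--Kurylev \cite{BIK14}, and it has recently been applied to exclusion processes in \cite{IKT26}. Markov chains on partitions of Euclidean domains are studied in \cite{HMM25}. The comparison of graph neighborhoods with balls and the use of normal coordinates are taken from \cite{IK24}; for the ball walk itself, see Lebeau--Michel \cite{LM10}. The telescoping sum and the equivalence of stability with convergence go back to Lax--Richtmyer \cite{LR56}. Galkin--Remizov \cite{GR21} obtain rates for Chernoff products from a one-step estimate on an invariant subspace. Our polygons are a variant of the classical Cauchy--Euler approximate solutions, and they make such a subspace unnecessary. The abstract content of Section 3.2 is a form of Trotter's theorem, for which we claim no novelty.

The paper is arranged as follows. Section 2 describes the walk and states the results. Section 3 contains their complete proofs. The last two sections concern only the $L^p$-setting: Section 4 gives the sufficient condition for stability, and Section 5 gives the counterexample.

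\section{Framework and main results}

\subsection{Notations}

We write $B_r(x)$ for the open geodesic ball, $\omega_n$ for the volume of the unit ball of $\mathbb R^n$, and
\[
\langle F\rangle_U=\frac1{\fm(U)}\int_UF\,\dd\fm,\qquad
\|f\|_{C^4}=\max_{0\leq k\leq4}\,\sup_M|\nabla^kf|.
\]
The closure of $\cA$ is again denoted by $\cA$. Thus $C_c^\infty(M)$ is, by definition, dense in its domain for the graph norm $\|f\|+\|\cA f\|$. The letters $c,C$ stand for positive constants whose values may vary.

\subsection{Graph discretization}

As in \cite{IK24}, a \emph{partition} $\bX$ is a countable family of disjoint connected measurable sets, called \emph{cells}, which cover $M$. We require that each ball contains only finitely many cells, and that the mesh
\[
h=\sup_{X\in\bX}\mathrm{diam}(X)
\]
is finite. These are conditions {\bf (B)} and {\bf (C)} of \cite{IK24}. Each cell $X$ carries an arbitrary reference point $x(X)\in X$, and $X(y)$ is the cell containing $y$.

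Let $\rho>h$. Two cells are \emph{adjacent} if their Hausdorff distance $d_H$ is less than $\rho$. Let $\cN(y)$ be the union of the cells adjacent to $X(y)$. The triangle inequality gives $|d_H(X(y),X(z))-d(y,z)|\leq h$, and therefore
\begin{equation}\label{sandwich}
B_{\rho-h}(y)\subset\cN(y)\subset B_{\rho+h}(y).
\end{equation}

We identify a function on $\bX$ with a function on $M$ that is constant on each cell. The norms on the graph used in \cite{IK24} then become the usual norms $\|\cdot\|_\infty$ and $\|\cdot\|_p$ on $M$. The two discretization maps are
\[
[f](X)=f(x(X)),\qquad \cP f(X)=\langle f\rangle_X,
\]
where cells of measure zero are ignored in the $L^p$-setting. They satisfy $\|[f]\|_\infty\leq\|f\|_\infty$ and, by Jensen's inequality, $\|\cP f\|_p\leq\|f\|_p$.

\subsection{Random walk in a flow with killing}

Let $\varphi_s$ be the local flow of $b$, and put
\[
\delta=\frac{\rho^2}{2(n+2)}.
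\]
The walk of \cite{IK24} with time step $\delta$ has the transition operator
\begin{equation}\label{defL}
LF(X)=\max\{1-\delta V(x),0\}\,\langle F\rangle_{\cN(\varphi_\delta(x))},\qquad x=x(X),
\end{equation}
with $LF(X)=0$ if the integral curve from $x$ does not exist up to time $\delta$. We omit the cemetery state, at which all functions vanish. Clearly $L$ preserves positivity and $\|LF\|_\infty\leq\|F\|_\infty$.

\subsection{Main results}

Suppose that for each small $\rho>0$ we are given a partition with reference points, of mesh $h=h(\rho)$. The dependence of $L$, $[\,\cdot\,]$ and $\cP$ on $\rho$ is suppressed. The first theorem contains the $C_0$-part of \cite[Theorem 2.1]{IK24}.

\begin{tm}\label{main-C0}
Assume {\bf (A)} and $h=o(\rho^2)$. Then, for all $f\in C_0(M)$ and $T>0$,
\[
\lim_{\rho\searrow0}\,\sup_{0\leq t\leq T}
\big\|L^{\lfloor t/\delta\rfloor}[f]-[\ee^{-t\cA}f]\big\|_\infty=0.
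\]
\end{tm}

The second theorem is the corrected $L^p$-part.

\begin{tm}\label{main-Lp}
Let $1<p<\infty$, and assume {\bf (A1)$_p$}, {\bf (A2)$_p$} and $h=o(\rho^2)$. Then
\begin{equation}\label{convLp}
\lim_{\rho\searrow0}\,\sup_{0\leq t\leq T}
\big\|L^{\lfloor t/\delta\rfloor}\cP f-\cP\ee^{-t\cA}f\big\|_p=0
\end{equation}
holds for all $f\in L^p(\fm)$ and $T>0$ if and only if the following condition holds.
\begin{description}
\item[(S)$_p$:] $\displaystyle\limsup_{\rho\searrow0}\,\max_{0\leq j\leq T/\delta}\|L^j\|_{p\to p}<\infty$ for every $T>0$.
\end{description}
\end{tm}

On a closed manifold, {\bf (A)} follows from the maximum principle and the Fredholm alternative. In this case we have an error bound.

\begin{tm}\label{main-rate}
Let $M$ be closed, $f\in C^\infty(M)$ and $T>0$. There is a constant $C=C(M,b,V,f,T)$ such that, whenever $h<\rho<1$,
\[
\sup_{0\leq t\leq T}\big\|L^{\lfloor t/\delta\rfloor}[f]-[\ee^{-t\cA}f]\big\|_\infty
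\leq C\Big(\frac h{\rho^2}+\rho^2\Big).
\]
\end{tm}

If $h=O(\rho^{2+\alpha})$, this is $O(\rho^{\alpha\wedge2})$, compared with $O(\rho^{\alpha\wedge1})$ in \cite[Theorem 2.4]{IK24}.

\section{Proof of main results}

We treat both settings at once. The triple $(E,\|\cdot\|,R)$ denotes either $(C_0(M),\|\cdot\|_\infty,[\,\cdot\,])$ or $(L^p(\fm),\|\cdot\|_p,\cP)$. In both cases $\|Rf\|\leq\|f\|$, and $|Rf-f|\leq h\sup|\nabla f|$ for smooth $f$.

\subsection{Convergence of generators}

\begin{lm}\label{onestep}
For each compact set $K\subset M$ there are $\rho_0,C>0$ such that
\[
\|LRf-R(f-\delta\cA f)\|\leq C\|f\|_{C^4}(h+\rho^4)
\]
whenever $\rho\leq\rho_0$, $h\leq\rho/2$, and $f$ is smooth and supported in $K$.
\end{lm}

\begin{proof}
Let $\|f\|_{C^4}=1$. The sets $K_r=\{x:d(x,K)\leq r\}$ are compact, since $M$ is complete. Choose $\rho_0\leq1/2$ so small that, on $K_3$, the injectivity radius exceeds $2\rho_0$ and $\delta|b|,\,\delta V<1$. An integral curve of $\pm b$ starting in $K_2$ then exists up to time $\delta$ and travels a distance less than $1$.

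Fix a cell $X$, and put $x=x(X)$ and $y=\varphi_\delta(x)$. If $x\notin K_2$, both terms vanish at $X$. Indeed, $Rf$ and $R\cA f$ vanish outside $K_h$, while $LRf(X)\neq0$ would force $y\in K_{\rho+2h}\subset K_1$ and hence $x=\varphi_{-\delta}(y)\in K_2$. The other cells lie in $K_3$, which has finite measure. So it suffices to prove a pointwise bound for $x\in K_2$. All $O$-terms below are uniform, because $y$ stays in $K_3$.

In normal coordinates $u$ at $y$, we have $\dd\fm=J(u)\,\dd u$ with $J$ smooth and $J(u)=1+O(|u|^2)$. By (\ref{sandwich}), the set $\cN=\cN(y)$ therefore satisfies
\begin{equation}\label{volume}
\fm\big(\cN\,\triangle\,B_\rho(y)\big)=O(h\rho^{n-1}),\qquad
\frac{\omega_n\rho^n}{\fm(\cN)}=1+O\Big(\frac h\rho+\rho^2\Big).
\end{equation}
Put $G(u)=(f(\exp_yu)-f(y))J(u)$. Then $G(0)=0$ and $\sum_i\partial_i^2G(0)=\Delta f(y)$. Over $\{|u|<\rho\}$, the mean of $u_i^2$ is $\rho^2/(n+2)=2\delta$, and all other monomials of degree $1$, $2$ or $3$ have mean zero. Taylor's formula for $G$ thus gives
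\[
\int_{B_\rho(y)}(f-f(y))\,\dd\fm=\omega_n\rho^n\big(\delta\Delta f(y)+O(\rho^4)\big).
\]
Since $f-f(y)=O(\rho)$ on $B_{2\rho}(y)$, replacing $B_\rho(y)$ by $\cN$ changes the integral by $O(h\rho^n)$. So does replacing the function $f$ by $Rf$, with the constant $f(y)$ kept fixed. Dividing by $\fm(\cN)$, using (\ref{volume}), and then expanding along the flow, we obtain
\begin{align*}
\langle Rf\rangle_{\cN}&=f(y)+\delta\Delta f(y)+O(h+\rho^4)\\
&=f(x)+\delta(bf+\Delta f)(x)+O(h+\rho^4).
\end{align*}
Multiplication by $1-\delta V(x)$ yields $LRf(X)=(f-\delta\cA f)(x)+O(h+\rho^4)$. Finally, $(f-\delta\cA f)(x)$ differs from $R(f-\delta\cA f)(X)$ by $O(h)$.
\end{proof}

\subsection{Convergence of semigroups}

Call a path $v:[0,T]\to C_c^\infty(M)$ \emph{regular} if it has the following two properties:
\begin{itemize}
\item the functions $v(s)$ are supported in one compact set and are bounded in $C^4$;
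\item as maps into $E$, both $v$ and $\cA v$ are Lipschitz, and $v$ is piecewise $C^1$.
\end{itemize}

\begin{lm}\label{telescope}
Let $v$ be a regular path with $\|v'+\cA v\|\leq\varepsilon$ wherever $v'$ exists. Suppose that $\|L^j\|\leq S$ for $0\leq j\leq T/\delta$. Then, for small $\rho$ and $h\leq\rho/2$,
\[
\sup_{0\leq t\leq T}\big\|L^{\lfloor t/\delta\rfloor}Rv(0)-Rv(t)\big\|
\leq ST\varepsilon+C\Big(\frac h{\rho^2}+\rho^2\Big),
\]
where $C$ does not depend on $\rho$ or on the partition.
\end{lm}

\begin{proof}
For $0\leq s\leq T-\delta$, the vector
\[
v(s+\delta)-v(s)+\delta\cA v(s)=\int_s^{s+\delta}\big\{(v'+\cA v)(r)+\cA v(s)-\cA v(r)\big\}\,\dd r
\]
has norm at most $\varepsilon\delta+C\delta^2$. Hence Lemma \ref{onestep} gives
\[
\|LRv(s)-Rv(s+\delta)\|\leq\varepsilon\delta+C(h+\rho^4).
\]
Insert this bound into the identity
\[
L^NRv(0)-Rv(N\delta)=\sum_{j=0}^{N-1}L^{N-1-j}\big\{LRv(j\delta)-Rv(j\delta+\delta)\big\}
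\]
with $N=\lfloor t/\delta\rfloor\leq T/\delta$, and note that $\|v(t)-v(N\delta)\|\leq C\delta$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{main-C0} and of sufficiency in Theorem \ref{main-Lp}]
Fix $T>0$. For small $\rho$ we have $\|L^j\|\leq S$ for $j\leq T/\delta$, with $S=1$ in the uniform norm and with $S$ given by {\bf (S)$_p$} in $L^p$. The operators $L^{\lfloor t/\delta\rfloor}R-R\ee^{-t\cA}$, $t\leq T$, are thus uniformly bounded, and by density we may assume $f\in C_c^\infty(M)$. Then $u(t)=\ee^{-t\cA}f$ is of class $C^1$ in $E$, and $u'=-\cA u$.

Let $\varepsilon>0$, and let $v$ be the piecewise affine path with vertices $v(t_i)=u(t_i)$, where $t_i=iT/m$, $0\leq i\leq m$. On $(t_i,t_{i+1})$, the derivative $v'$ is the mean of $u'$, and $-\cA v$ is a convex combination of $u'(t_i)$ and $u'(t_{i+1})$. Since $u$ and $u'$ are uniformly continuous, we can fix $m$ so large that
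\begin{equation}\label{polygon}
\sup\|v-u\|<\varepsilon,\qquad\sup\|v'+\cA v\|<\varepsilon.
\end{equation}
These strict inequalities persist when the finitely many vertices $v(t_1),\dots,v(t_m)$ are moved slightly in the graph norm. We may therefore take all vertices in $C_c^\infty(M)$, keeping $v(0)=f$. Now each $v(s)$ is a convex combination of finitely many fixed test functions, so $v$ is regular. By Lemma \ref{telescope}, (\ref{polygon}) and $h=o(\rho^2)$,
\[
\limsup_{\rho\searrow0}\,\sup_{0\leq t\leq T}\big\|L^{\lfloor t/\delta\rfloor}Rf-Ru(t)\big\|\leq(ST+1)\varepsilon.
\]
Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[\bfseries Proof of necessity in Theorem \ref{main-Lp}]
Suppose that {\bf (S)$_p$} fails for some $T$. Choose $\rho_i\searrow0$ and $j_i\leq T/\delta_i$ with $\|L_i^{j_i}\|_{p\to p}>4^i$, where the index $i$ refers to $\rho_i$. As $L_i$ preserves positivity, there is $F_i\geq0$, constant on the cells of the $i$-th partition, with $\|F_i\|_p\leq2^{-i}$ and $\|L_i^{j_i}F_i\|_p\geq2^i$. Then $f=\sum_iF_i$ belongs to $L^p(\fm)$ and $\cP_if\geq F_i$. Hence $\|L_i^{j_i}\cP_if\|_p\geq2^i$, which contradicts (\ref{convLp}) at the times $t=j_i\delta_i$.
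\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{main-rate}]
Put $u(t)=\ee^{-t\cA}f$. For each $k$, the functions $\cA^ku(t)=\ee^{-t\cA}\cA^kf$ are bounded in $C(M)$, uniformly in $t$. Recall the elliptic regularity estimate on a closed manifold: if $\phi$ and $\cA\phi$ lie in the Sobolev space $H^s$, then $\|\phi\|_{H^{s+2}}\leq C_s(\|\phi\|_{H^s}+\|\cA\phi\|_{H^s})$. It shows that $u(t)$ is bounded in every $H^s$, and hence is smooth and bounded in $C^4$. Moreover, $u'=-\cA u$ and $(\cA u)'=-\cA^2u$ are bounded. So $u$ itself is regular, and Lemma \ref{telescope} applies with $v=u$, $\varepsilon=0$ and $S=1$. If $\rho$ is not small, or if $h>\rho/2$, the trivial bound $2\|f\|_\infty$ suffices.
\end{proof}

\section{A sufficient condition for (S)$_p$}

The next result shows that the $L^p$-part of \cite[Theorem 2.1]{IK24} is true as stated on every closed manifold, and also, for example, on Euclidean and hyperbolic spaces when $b$ is bounded. Its proof is a discrete version of the familiar absorption of a bounded drift into the Dirichlet form. When $b=0$ and $V=0$, the weight $w$ below gives the reversible measure noted in \cite[Section 2.3]{IK24}.

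\begin{pr}\label{stable}
Assume that the Ricci curvature of $M$ is bounded below, that $\inf_x\fm(B_1(x))>0$, and that $b$ is bounded. If $h\leq\rho^2$ for small $\rho$, then {\bf (S)$_p$} holds for all $1<p<\infty$ and all $V\geq0$.
\end{pr}

\begin{proof}
By the Bishop--Gromov theorem (see \cite[Chapter III]{Cha06}), the ratio of $\fm(B_r(x))$ to the volume of the $r$-ball in a comparison hyperbolic space is at most $1$ and is non-increasing in $r$. Hence, for all $x\in M$ and $0<r'<r\leq1$,
\begin{equation}\label{BG}
cr^n\leq\fm(B_r(x))\leq Cr^n,\qquad\fm\big(B_r(x)\setminus B_{r'}(x)\big)\leq C(r-r')r^{n-1}.
\end{equation}
The flow of $b$ is complete. For $x$ in a cell $X$, put $N_x=\cN(\varphi_\delta(x(X)))$ and $w(x)=\fm(N_x)$. Let $a=2+\sup|b|$ and $a\rho\leq1/8$. By (\ref{sandwich}) and (\ref{BG}),
\begin{equation}\label{Nx}
B_{\rho-a\rho^2}(x)\subset N_x\subset B_{\rho+a\rho^2}(x),\qquad c\rho^n\leq w(x)\leq C\rho^n.
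\end{equation}
It suffices to prove that every $F\in L^p(\fm)$ which is constant on cells satisfies
\begin{equation}\label{weighted}
\int|LF|^pw\leq(1+C\rho^2)\int|F|^pw,
\end{equation}
since iteration and (\ref{Nx}) then give $\|L^j\|_{p\to p}\leq C\ee^{Cj\delta}$. Here and below, all integrals are taken with respect to $\fm$.

Put $g=|F|^{p/2}$ and $\theta=\min\{1,p-1\}$. For means over $N_x$ we have
\[
|LF(x)|^p\leq\langle|F|\rangle^p\leq\langle g\rangle^{2\theta}\langle g^2\rangle^{1-\theta}
\leq\langle g^2\rangle-\theta\big(\langle g^2\rangle-\langle g\rangle^2\big).
\]
The second step is Jensen's inequality if $p\geq2$ and H\"older's if $p<2$, and the third is the arithmetic-geometric mean inequality. Multiplying by $w(x)$ and integrating, we get
\begin{equation}\label{I12}
\int|LF|^pw-\int|F|^pw\leq I_1-I_2,
\end{equation}
where
\[
I_1=\int_{x\in M}\int_{y\in N_x}\big(g(y)^2-g(x)^2\big),\qquad
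I_2=\int_{x\in M}\frac{\theta}{2w(x)}\iint_{y,z\in N_x}\big(g(y)-g(z)\big)^2.
\]
Set $e(y)=\int_{z\in B_{3\rho/2}(y)}(g(y)-g(z))^2$ and $\cE=\int e<\infty$. If $d(y,z)<3\rho/2$, then $y,z\in N_x$ for every $x$ within distance $\rho/8$ of a midpoint of $y$ and $z$. Hence $I_2\geq c_0\cE$, with $c_0>0$ independent of $\rho$.

The integrand of $I_1$ is antisymmetric, so the pairs with $d(x,y)<\rho-a\rho^2$ contribute nothing. The remaining pairs lie in the symmetric set
\[
\Sigma=\{(x,y):\rho-a\rho^2\leq d(x,y)<\rho+a\rho^2\},
\]
whose sections have measure at most $C\rho^{n+1}$ by (\ref{BG}). For $(x,y)\in\Sigma$, the ball $B_{\rho/4}(x)$ lies in $B_{3\rho/2}(x)\cap B_{3\rho/2}(y)$. Averaging the inequality
\[
(g(x)-g(y))^2\leq2(g(x)-g(z))^2+2(g(y)-g(z))^2
\]
over $z$ in this ball gives $(g(x)-g(y))^2\leq C\rho^{-n}(e(x)+e(y))$. By the Cauchy--Schwarz inequality,
\begin{align*}
I_1&\leq\Big(\iint_\Sigma(g(x)-g(y))^2\Big)^{1/2}\Big(\iint_\Sigma(g(x)+g(y))^2\Big)^{1/2}\\
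&\leq C(\rho\,\cE)^{1/2}\big(\rho^{n+1}\|g\|_2^2\big)^{1/2}
\leq c_0\cE+C\rho^{n+2}\|g\|_2^2.
\end{align*}
Since $\rho^n\|g\|_2^2\leq C\int|F|^pw$, the estimate (\ref{weighted}) follows from (\ref{I12}).
\end{proof}

\section{A counterexample in the $L^p$-setting}

Conditions {\bf (A1)$_p$} and {\bf (A2)$_p$} allow the flow to compress volume strongly where $V$ is large. The walk, however, reads $V$ only at the starting point of each step, and so it can cross such a region without being killed.

Let $M=\mathbb R$. Choose a smooth function $\beta$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and equals $1$ on $[1,\infty)$. Identifying the vector field $b$ with its coefficient, put
\[
b(x)=\sum_{k\geq3}4^k\beta(x-2^{k-1}-1)\beta(2^k-x),\qquad V=(b')^2,\qquad
f=\sum_{k\geq3}\frac1k\,\mathbf 1_{[2^k,2^k+1)}.
\]
The summands of $b$ have disjoint supports, and $f\in L^p(\mathbb R)$ for all $p>1$. We use the partitions of $\mathbb R$ into the intervals $[i/l,(i+1)/l)$, $i\in\mathbb Z$, with arbitrary reference points, so that $h=1/l$.

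\begin{pr}\label{counter}
Let $1<p<\infty$. The above operator $\cA$ satisfies {\bf (A)}, {\bf (A1)$_p$} and {\bf (A2)$_p$}, but
\[
\|L^N\cP f\|_p=\infty\qquad\text{for all }\rho>1/l\text{ and }N\geq1.
\]
In particular, with $l=\lceil\rho^{-3}\rceil$, the $L^p$-assertion of {\rm\cite[Theorem 2.1]{IK24}} fails at every $t>0$.
\end{pr}

\begin{proof}
Note that $V+b'/p\geq-1/4$ and $V+b'\geq-1/4$. For $\phi\in C_c^\infty(\mathbb R)$, the dissipativity of $\dd^2/\dd x^2$ and an integration by parts give
\[
\int(-\cA\phi)\,|\phi|^{p-1}\mathrm{sgn}\,\phi\,\dd x
\leq-\int\Big(V+\frac{b'}p\Big)|\phi|^p\,\dd x\leq\frac14\|\phi\|_p^p.
\]
So {\bf (A1)$_p$} holds with $\lambda=1/4$.

Suppose that $\psi$ annihilates $(1+\cA)(C_c^\infty(\mathbb R))$, where $\psi$ is either an element of $L^{p/(p-1)}$ or a finite signed measure. Then $\psi$ is a distributional, and hence smooth, solution of
\[
\psi''-b\psi'=(1+V+b')\psi.
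\]
As $1+V+b'>0$, the function $|\psi|$ has no positive local maximum. By integrability, $\liminf|\psi(x)|=0$ both as $x\to\infty$ and as $x\to-\infty$. Thus $\psi=0$, and the Hahn--Banach theorem gives {\bf (A2)$_p$} and {\bf (A)}.

Now fix $\rho>h=1/l$. Every cell is adjacent to the same number $D$ of cells, including itself and its two immediate neighbors. On $I_k=[2^{k-1}+2,2^k-1)$ we have $b=4^k$ and $V=0$. An integral curve starting in $I_k$ is increasing and never reaches the zero $2^k$ of $b$. It enters the cell $[2^k-h,2^k)$ within time
\[
4^{-k}\Big(2^k+\int_h^1\frac{\dd s}{\beta(s)}\Big),
\]
which is less than $\delta$ for all large $k$. For such $k$, the walk therefore moves from any cell in $I_k$ to the cell $[2^k,2^k+h)$ with probability $1/D$. There $b=V=0$, so at each further step it stays put with probability $1/D$. Since $\cP f=f\geq0$, we obtain $L^N\cP f\geq D^{-N}/k$ on $I_k$ for all large $k$. The claim follows, because $I_k$ has length $2^{k-1}-3$ and $\sum_k(2^{k-1}-3)k^{-p}=\infty$.
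\end{proof}

\begin{thebibliography}{HMM25}

\bibitem[BIK14]{BIK14} D. Burago, S. Ivanov and Y. Kurylev: \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory {\bf 4} (2014), 675--714.

\bibitem[Cha06]{Cha06} I. Chavel: \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem[GR21]{GR21} O. E. Galkin and I. D. Remizov: \emph{Upper and lower estimates for rate of convergence in the Chernoff product formula for semigroups of operators}, arXiv:2104.01249.

\bibitem[HMM25]{HMM25} M. Hino, A. Maki and K. Matsuura: \emph{Discrete approximation of reflected Brownian motions by Markov chains on partitions of domains}, Trans. Amer. Math. Soc. {\bf 378} (2025), 6725--6763.

\bibitem[IK24]{IK24} S. Ishiwata and H. Kawabi: \emph{A graph discretized approximation of semigroups for diffusion with drift and killing on a complete Riemannian manifold}, Math. Ann. {\bf 390} (2024), 2459--2495; arXiv:2211.14472.

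\bibitem[IKT26]{IKT26} S. Ishiwata, H. Kawabi and K. Tsunoda: \emph{Hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds via a graph discretization}, arXiv:2609.06892.

\bibitem[Kur69]{Kur69} T. G. Kurtz: \emph{Extensions of Trotter's operator semigroup approximation theorems}, J. Funct. Anal. {\bf 3} (1969), 354--375.

\bibitem[LR56]{LR56} P. D. Lax and R. D. Richtmyer: \emph{Survey of the stability of linear finite difference equations}, Comm. Pure Appl. Math. {\bf 9} (1956), 267--293.

\bibitem[LM10]{LM10} G. Lebeau and L. Michel: \emph{Semi-classical analysis of a random walk on a manifold}, Ann. Probab. {\bf 38} (2010), 277--315.

\bibitem[Nam22]{Nam22} R. Namba: \emph{Rate of convergence in Trotter's approximation theorem and its applications}, arXiv:2011.13780.

\bibitem[Paz83]{Paz83} A. Pazy: \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

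\bibitem[Tro58]{Tro58} H. F. Trotter: \emph{Approximation of semi-groups of operators}, Pacific J. Math. {\bf 8} (1958), 887--919.

\end{thebibliography}

\end{document}
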